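# Counting the stationary solutions of two-dimensional coupled Gross–Pitaevskii equations using rings of Townes solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deflated continuation has produced several dozen branches of stationary states for a trapped two-component condensate in two dimensions, and has raised the problem of finding all of them. Here we determine the growth exponent of a complete list. Let $N$ be the ratio of the first chemical potential to the trap frequency. For a class of immiscible couplings that includes the $^{87}$Rb values of those computations, we prove that for large $N$ at least $\exp(cN^2/\log N)$ inequivalent branches span a common interval of the second chemical potential. Conversely, at most $\exp(CN^2)$ solutions can be distinguished at any fixed density resolution, so the exponent $2$ is sharp. The new states consist of concentric rings of Townes-like solitons, with an independent binary word encoded in each ring.

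## I. Introduction

Trapped Bose–Einstein condensates support many coherent structures, such as dark solitons, vortices and necklaces. A second component enlarges this collection considerably. For immiscible components in two dimensions, a minority species can also form a Townes soliton inside a bath of the other one, as has been observed experimentally [2].

Most of what is known about the stationary states comes from computation. Charalampidis, Boullé, Farrell and Kevrekidis [1] applied the deflated continuation method (DCM) to the planar two-component system. They found a large collection of branches, noted that it was incomplete, and posed the problem of charting all states. Deflation has since been extended to three dimensions [3], and Wang has developed systematic continuation from linear limits [4]. Rigorous work has treated symmetric branches emerging from linear modes [5], one-dimensional soliton trains [6] and two-component ground states [7]. We know of no published superpolynomial lower bound on the number of states of this system.

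In the present work we prove that the number of distinguishable states is $\exp(N^{2+o(1)})$ in the Thomas–Fermi limit, over an interval of chemical potential ratios. Solitons of opposite signs repel, so an alternating ring can support itself against the trap like an arch. Any soliton of the ring can be replaced by a rhombus of four, which stores one bit. The main difficulty is that these replacements deform the ring and could make neighboring rings collide. We exhibit exponentially many patterns for which a ring of radius of order $N$ stays within a bounded distance of a circle. About $N/\log N$ such rings can then be nested.

Several ingredients come from earlier work. We factor out the ground state following Lassoued and Mironescu [8]. Reductions uniform in the number of spikes are due to Lin, Ni and Wei and to Ao, Wei and Zeng [9]. The closest constructions, both for scalar focusing equations, are the single rings of Refs. [10] and the balanced networks of signed spikes of Ao, Musso, Pacard and Wei [11]. Our words are built hierarchically, in the spirit of Refs. [12].

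Section II states the theorem and sets up the reduction. Section III constructs and counts the rings, and Section IV discusses limitations and open problems. Technical estimates are proved in the Appendices.

## II. The model and setup

We consider the stationary equations of Ref. [1], with unit dispersion coefficients, on $\mathbb R^2$:
$$
\begin{aligned}
-\tfrac12\nabla^2\phi_-+\big(g_{11}|\phi_-|^2+g_{12}|\phi_+|^2+\tfrac12\Omega^2|\mathbf r|^2\big)\phi_-&=\mu_-\phi_-,\\
-\tfrac12\nabla^2\phi_++\big(g_{12}|\phi_-|^2+g_{22}|\phi_+|^2+\tfrac12\Omega^2|\mathbf r|^2\big)\phi_+&=\mu_+\phi_+ .
\end{aligned}\tag{1}
$$
Solutions are classical, possibly complex, and vanish at infinity. The couplings are positive and satisfy
$$g_{12}<g_{11},\qquad g_{11}g_{22}<g_{12}^2. \tag{2}$$
This holds for the values $(g_{11},g_{12},g_{22})=(1.03,1,0.97)$ of Ref. [1]. We write
$$\gamma=g_{12}/g_{11},\quad \nu=g_{22}/g_{11},\quad N=\mu_-/\Omega,\quad \mu_+=(\gamma-\delta)\mu_- .$$

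The distance between two solutions is
$$\min_{O\in O(2)}\ \max_\pm\ \frac{g_{11}}{\mu_-}\big\||\phi_\pm|^2-|\phi'_\pm\circ O|^2\big\|_\infty .$$
It ignores phases, conjugation, rotations and reflections. Let $\mathcal S_a$ be the largest number of solutions with mutual distances at least $a$. A *branch over* an interval $I$ is a connected set of solutions $(\delta,\phi_-,\phi_+)$ that projects onto $I$.

**Theorem.** *Assume (2). There is $\delta_0\in(0,\gamma)$ with the following property. Every $\delta_*\in(0,\delta_0)$ is interior to a compact interval $I$, with constants $a_0,c,N_0>0$, such that for $N\ge N_0$:*

1. *Eqs. (1) have at least $\exp(cN^2/\log N)$ branches over $I$. On each, $\phi_->0$ and $\phi_+$ is real and changes sign. At equal $\delta$, solutions on different branches are at distance at least $a_0$.*
2. *For $\delta\in I$ and $0<a\le a_0$,*
$$cN^2/\log N\le\log\mathcal S_a\le C_aN^2,$$
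*with $C_a$ independent of $N$.*

To rescale the problem, put $y=\sqrt{2\delta\mu_-}\,\mathbf r$ and $\varepsilon=1/(2N\sqrt\delta)$. Let $\zeta$ be the positive radial solution of
$$-\delta\nabla^2\zeta+(\varepsilon^2|y|^2+\zeta^2-1)\zeta=0,$$
and set $n=\zeta^2\le1$. By Ignat and Millot [13, Theorem 2.1 and Proposition 2.1], $\zeta$ exists for large $N$, has Gaussian decay, and satisfies
$$n=1-\varepsilon^2|y|^2+O(\varepsilon^2)\quad\text{in }C^1(\{|y|\le1/(2\varepsilon)\}). \tag{3}$$

We seek real solutions $(\phi_-,\phi_+)=\sqrt{\mu_-/g_{11}}\,\zeta\,(u,v)$, with $u=1+w$ and bounded $\Phi=(w,v)$. Eqs. (1) become
$$E(\Phi):=-\nabla\cdot(n\nabla\Phi)+\partial_\Phi P=0.$$
The Lagrangian is $\mathcal L=\frac n2|\nabla\Phi|^2+P$, where
$$P=\frac{n^2}{\delta}\Big[\frac{(u^2-1)^2}4+\frac{\gamma u^2v^2}2+\frac{\nu v^4}4-\frac{v^2}2\Big]+\frac{n(1-\gamma+\delta)}{2\delta}v^2 .$$
We write $\mathcal L_n=\partial\mathcal L/\partial n$, and $\mathsf K_0,\mathsf K_1$ for the modified Bessel functions. Our building block, called a *spike*, is the soliton of Ref. [2].

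**Lemma 1.** *For $0<\delta<\delta_0$, the equation with $n\equiv1$ has a radial solution $Q=(W,U)$, continuous in $\delta$, with $|W|<1/2$ and $U(0)\ne0$. Moreover:*

*(a) Every solution of the linearized equation that is $O(e^{|y|/2})$ is a combination of $\partial_1Q$ and $\partial_2Q$.*

*(b) For some $A\neq0$, both $W$ and $U-A\mathsf K_0(|y|)$ are $O(e^{-1.9|y|})$ at infinity, together with their derivatives.*

*(c) $M:=-2\int\mathcal L_n(1,Q,\nabla Q)\,dy>0$.*

From now on $\delta$ lies in a compact neighborhood of $\delta_*$. We fix, in this order, a small absolute constant $\kappa\le1/100$, a small number $b$, an angle $\beta=\pi/q\le b^2$ with $q\in\mathbb N$, and a large spacing $\ell\ge b^{-2}$. Then we let $\varepsilon\to0$. The constants $C$, $c$ and $O(\cdot)$ in the estimates below are independent of $b,q,\ell,\varepsilon$. A subscript $\ell$ allows dependence on $b,q,\ell$.

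Define the pair force $\mathfrak f$, its reference size $F_*$ and a radius $R$ by
$$\mathfrak f(\xi)=2\pi A^2\mathsf K_1(|\xi|)\frac{\xi}{|\xi|},\qquad F_*=2\pi A^2\mathsf K_1(\ell),\qquad \varepsilon^2R^2=\frac{(1+\sqrt3\alpha)\,\ell F_*}{(1+3\alpha)M}. \tag{4}$$
Here $\alpha\in[0,1]$ is the absolute constant of Lemma 4. In particular, $\varepsilon^2R^2=O(\ell^{1/2}e^{-\ell})$.

A *configuration* $X$ is a finite set of points $y_i$ with signs $\sigma_i$, such that $|y_i|\le2R$ and all mutual distances are at least $\ell-1$. Let $\chi$ be a smooth cutoff equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. With $D=\varepsilon^{-1/2}$, put
$$Q_i=\chi(|y-y_i|/D)\,(W,\sigma_iU)(y-y_i),\qquad Q_X=\sum_iQ_i,\qquad Z_i=\chi(|y-y_i|)\nabla Q_i,$$
and $d(y)=\min\{\operatorname{dist}(y,X),D\}$. Finally, let $\mathcal E=\operatorname{diag}(n^{-2},n^{-1})E$.

**Lemma 2.** *For every configuration there are unique $\psi$ and $\lambda_i\in\mathbb R^2$, with $\|\psi\|_\infty\le e^{-\ell/2}$, such that $\Phi_X=Q_X+\psi$ satisfies*
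$$\mathcal E(\Phi_X)=\sum_i\lambda_i\cdot Z_i,\qquad\int\psi\cdot Z_i=0 .$$
*They depend continuously on $(\delta,X)$, with $\psi$ taken in $C^1_{\rm loc}$. Moreover, $|\lambda_i|\le Ce^{-0.9\ell}$, and $|\psi|+|\nabla\psi|\le Ce^{-0.9\ell}e^{-\kappa d}$ for $|y|\le10R$.*

By uniqueness, $\Phi_X$ inherits the symmetries of $X$. The net force on spike $i$ is
$$J_i=-\int_{|y-y_i|<1}E(\Phi_X)\cdot\nabla\Phi_X\,dy=-\big(c_0\,\mathrm{Id}+O(e^{-\ell/2})\big)\lambda_i,\qquad c_0>0. \tag{5}$$
Thus $\Phi_X$ gives a solution of Eqs. (1) as soon as every $J_i$ vanishes. The next lemma says that $\Phi_X$ depends on $X$ only locally.

**Lemma 3.** *Let $X,X'$ be configurations, and let $S(y)=Oy+t$ be an isometry with $|t|\le R$. Use tildes for the objects of $X'$ pulled back by $S$. Let*
$$\omega(y)=\min\{1,\tau e^{\kappa|y-y_*|/4}\},\qquad |y_*|\le2R,\quad\tau\ge\varepsilon^{10},$$
*with $\tau\ge\varepsilon+|t|/R$ if $t\ne0$. Suppose that some spikes of $X$ are paired with spikes of $\tilde X$ of the same sign, with $|y_i-\tilde y_i|\le\omega(y_i)$. Suppose also that all unpaired spikes of either set lie in $\{\omega=1\}$. Then, for $|y|\le3R$ and for paired spikes,*
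$$|\psi-\tilde\psi|+|\nabla(\psi-\tilde\psi)|\le Ce^{-0.9\ell}\omega,\qquad|\lambda_i-\tilde\lambda_i|\le Ce^{-0.9\ell}\omega(y_i).$$

## III. Analytical results

### A. Balanced words

Consider positions $k,k'$ in binary words $s,s'$. Their *depth* is the largest $t\ge1$ for which the windows $s_{k-t}\cdots s_{k+t}$ and $s'_{k'-t}\cdots s'_{k'+t}$ lie inside the words and coincide. It is $0$ if there is no such $t$.

**Lemma 4.** *There is $\alpha\in[0,1]$ and, for all large $K$, a set $\mathcal W_K$ of at least $2^{K/2}$ binary words of length $K$, each with $\alpha K+O(1)$ ones, with the following property. Any two equally long intervals of positions, in any two words of $\bigcup_K\mathcal W_K$, admit a bijection for which $\sum16^{-\mathrm{depth}}\le C$.*

*Proof.* Let $B_t=8^tB_0$ and $\mathcal B_0=\{0,1\}^{B_0}$. Classify the concatenations of eight blocks of $\mathcal B_{t-1}$ by their first $2t$ letters, their last $2t$ letters, and the number of occurrences of each word of length $2t+1$. Let $\mathcal B_t$ be a largest class. For $B_0$ large,
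$$\frac{\log_2|\mathcal B_t|}{B_t}\ge1-\sum_{j\ge1}\frac{4j+2^{2j+1}\log_2(B_j+1)}{B_j}\ge\frac{15}{16}.$$
For $B_{T-1}<K\le B_T$, let $\mathcal W_K$ consist of the prefixes of length $K$ of blocks in $\mathcal B_T$. Then
$$|\mathcal W_K|\ge|\mathcal B_T|\,2^{K-B_T}\ge2^{K-B_T/16}\ge2^{K/2}.$$
All blocks of $\mathcal B_1$ have the same frequency of ones, which defines $\alpha$.

Fix $t\ge1$. An interval of length $L>4B_t$ contains at least $L/B_t-4$ blocks of $\mathcal B_t$ that have complete neighboring blocks on both sides. All these blocks carry the same multiset of windows of radius $t$. Hence all but $4B_t$ positions of one interval can be paired with positions of the other at depth at least $t$. This is trivial for $L\le4B_t$.

The partitions by windows refine as $t$ grows. Pairing greedily from the largest depth downward therefore achieves these bounds for all $t$ at once. The sum is at most $\sum_{t\ge1}4B_t16^{1-t}<\infty$. ∎

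### B. Rings and the forces on them

Write $e(\theta)=(\cos\theta,\sin\theta)$, $e^\perp(\theta)=(-\sin\theta,\cos\theta)$, $e_1=e(0)$ and $e_2=e^\perp(0)$. Choose $s\in\mathcal W_K$ with
$$|K/K_*-1|\le2b^2,\qquad K_*=\frac{\beta R}{(1+\sqrt3\alpha)\ell}. \tag{6}$$
We form a chain of $K$ *bodies*.

- If $s_k=0$, body $k$ is a single spike.
- If $s_k=1$, it is a rhombus made of two nearly equilateral triangles. It has a rear vertex $1$, side vertices $2,3$, a front vertex $4$, and edges $12,13,23,24,34$. Vertices $1,4$ have one sign and vertices $2,3$ the other.

A *link* vector $\xi_k$ joins the front of body $k$ to the rear of body $k+1$, and its endpoints have opposite signs. We add an incoming link $\xi_0\parallel e^\perp(0)$ and an outgoing link $\xi_K\parallel e^\perp(\beta)$. The midpoint of link $k$ is $p_k=r_ke(\theta_k)$.

We translate the chain so that $\theta_0=0$ and $\theta_K=\beta$. Repeated reflection in these two rays, reversing all signs at each reflection, gives a closed *ring*. Two spikes are *adjacent*, written $i\sim j$, if they share a link or an edge.

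It is convenient to use forces as coordinates. For a link, put $f_k=\mathfrak f(\xi_k)/F_*$. For a rhombus, put
$$h_i=-F_*^{-1}\sum_j\sigma_i\sigma_j\,\mathfrak f(y_j-y_i),\qquad i=1,2,3,$$
where the sum runs over the edges at $i$. The *geometric coordinates* are the lengths minus $\ell$, together with the direction angle of the link or of the diagonal $14$.

As $\ell\to\infty$, the force coordinates converge in $C^1$ as functions of the geometric ones. In the limit the triangles are equilateral, and a length $\ell+x$ carries a force of size $e^{-x}$. The linear conditions $h_2=h_3=0$ then say that the five edge forces have equal size. In that case $h_1$ points along the diagonal and has $\sqrt3$ times this size. The limit maps therefore have invertible derivatives at the points where
$$f_k=e_2,\qquad(h_1,h_2,h_3)=(e_2,0,0). \tag{7}$$
So on a fixed neighborhood of these values, the two sets of coordinates are bi-Lipschitz equivalent, uniformly in $\ell$.

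Let $\mathfrak B_s$ be the set of force coordinates that are each within $b$ of (7), with $f_0$ and $f_K$ on their prescribed lines. It is compact and convex. On $\mathfrak B_s$, links have length $\ell+O(b)$, edges have length $\ell+\frac12\log3+O(b)$, and links and diagonals make angles $O(b)$ with $e_2$. Hence
$$r_K\sin\beta=(p_K-p_0)\cdot e_2=\beta R\,(1+O(b^2)),$$
and $r_k=R(1+O(b^2))$ for all $k$. The angles $\theta_k$ increase, and the ring is a configuration. Adjacent spikes are at distance at most $\ell+1$, and all other pairs are at distance at least $1.6\ell$.

Forces are transmitted by the stress tensor
$$T_{jk}=n\,\partial_j\Phi\cdot\partial_k\Phi-\mathcal L\,\delta_{jk},\qquad\operatorname{div}T=-E\cdot\nabla\Phi-\mathcal L_n\nabla n. \tag{8}$$
Let $\Gamma_k=\{re(\theta_k):R/2\le r\le3R/2\}$, and let $\Sigma_k$ be the annular sector between $\Gamma_{k-1}$ and $\Gamma_k$. For $\Phi=\Phi_X$, define the thrust through link $k$ and the mass and length of body $k$ by
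$$F_k=\int_{\Gamma_k}Te^\perp(\theta_k)\,dr,\qquad m_k=-2\int_{\Sigma_k}\mathcal L_n\,dy,\qquad\Lambda_k=r_k(\theta_k-\theta_{k-1}).$$
Reflection symmetry gives $F_0\parallel e^\perp(0)$ and $F_K\parallel e^\perp(\beta)$.

**Lemma 5.** *For every ring,*
$$\frac{F_k}{F_*}=f_k+\rho_k,\qquad\frac{J_i}{F_*}=-\sum_{j\sim i}\sigma_i\sigma_j\frac{\mathfrak f(y_j-y_i)}{F_*}+\rho_i^J,\qquad m_k=(1+3s_k)M+\rho_k^m, \tag{9}$$
*with remainders at most $e^{-\ell/5}$. Furthermore,*
$$F_k-F_{k-1}=\sum_{i\in\text{body }k}J_i-\varepsilon^2m_kp_k+O_\ell(\varepsilon^2), \tag{10}$$
$$r_kF_k\cdot e^\perp(\theta_k)=r_0F_0\cdot e^\perp(0)+O_\ell\big(1+\varepsilon^{-2}\max_i|J_i|\big). \tag{11}$$
*Suppose two rings satisfy the hypotheses of Lemma 3 with $y_*=p_k$, where $s_k=s'_{k'}$ and $S$ maps $p_k$ and its polar frame to $p'_{k'}$ and its polar frame. Then the remainders of link $k$ and body $k$ differ from their counterparts, in these frames, by at most $e^{-\ell/6}\tau+C_\ell\varepsilon$.*

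### C. Rings in equilibrium are round

Call a ring a *near-equilibrium* if $|J_i|\le\varepsilon^9$ for all $i$. Let $\hat F_k$ denote the components of $F_k$ in the polar frame at $p_k$. We first show that the mass and length of a body are almost determined by the nearby letters.

**Lemma 6.** *Let positions $k,k'$ of two near-equilibria have depth $t$, and put*
$$\Delta=|\hat F_k-\hat F'_{k'}|/F_*+|r_k-r'_{k'}|/R.$$
*Then*
$$|m_k-m'_{k'}|+\ell^{-1}|\Lambda_k-\Lambda'_{k'}|\le Cb\Delta+C_\ell(\varepsilon+16^{-t}).$$

*Proof.* The claim is trivial for $t<2$. Decreasing $t$ if necessary, we may assume $2\le t\le\log(1/\varepsilon)$. Shift indices so that $k=k'=0$, and flip the sign of $v$ in one ring if needed to make the signs agree.

For $|j|<t$, let $d_j$ be the distance between the geometric coordinates of link $j$ and body $j$ in the two rings. Angles are measured in the respective polar frames. For $|j|\ge t$ put $d_j=1$, and define
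$$D_j=\sup_i16^{-|i-j|}d_i .$$
By (10), the analogue of $\Delta$ at index $j$ is at most $\Delta+C_\ell\varepsilon(1+|j|)$.

For $|j|\le t$, align the two rings at $p_j$ by their polar frames. Corresponding spikes of body $i$, with $|i|<t$, are then displaced by at most $C\ell\,16^{|i-j|}(D_j+C_\ell\varepsilon)$. They lie at distance at least $0.9\ell(|i-j|-1)$ from $p_j$. All other spikes lie at distance at least $0.9\ell(t-|j|-1)$, while $D_j\ge16^{|j|-t}$.

Since $e^{0.9\kappa\ell/4}\ge16$, the hypotheses of Lemma 3 hold with
$$\tau=C\ell(D_j+\Delta)+C_\ell\varepsilon(1+|j|).$$
Here corresponding spikes are paired whenever one of them lies in $\{\omega<1\}$.

By (9), up to remainders and errors $O_\ell(\varepsilon^9)$,
$$f_j=F_j/F_*,\qquad h_1=f_{j-1},\qquad h_2=h_3=0,$$
where the $h$'s belong to body $j$ if it is a rhombus. Subtract these equations for the two rings and apply Lemma 5. The bi-Lipschitz equivalence and $D_{j-1}\le16D_j$ give
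$$d_j\le C\Delta+e^{-\ell/7}D_j+C_\ell\varepsilon(1+|j|),\qquad|j|<t.$$
Multiply by $16^{-|j|}$ and use $16^{-|j|}D_j\le D_0$. This yields
$$D_0\le C(\Delta+16^{-t})+C_\ell\varepsilon .$$

Lemma 5 now gives the mass estimate. For the length, note that $\Lambda_0=(p_0-p_{-1})\cdot e^\perp(\theta_0)+O_\ell(\varepsilon)$. The vector $p_0-p_{-1}$ is a sum of two half-links and at most one diagonal. Each has length $O(\ell)$ and makes an angle $O(b)$ with $e^\perp(\theta_0)$. Therefore
$$|\Lambda_0-\Lambda_0'|\le C(1+b\ell)D_0+C_\ell\varepsilon,$$
which completes the proof. ∎

**Lemma 7.** *All spikes of a near-equilibrium lie within $C_\ell$ of the circle $|y|=r_0$. Two near-equilibria with words of lengths $K,K'$ satisfy*
$$|r_0-r_0'|\ge c|K-K'|-C_\ell .$$

*Proof.* For one ring, let $\Theta$ be the maximum of $\Delta$ over all pairs of its links. Sum Lemma 6 along the bijection of Lemma 4, and note that $K\varepsilon\le C_\ell$. The sums of $m_j$ over two equally long intervals then differ by at most $CbK\Theta+C_\ell$. The same holds for $\Lambda_j/\ell$.

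Now average over the $K$ cyclic shifts of $\{1,\dots,k\}$, each of which consists of at most two intervals. With bars denoting means over the word, we obtain
$$\Big|\sum_{j\le k}m_j-k\bar m\Big|+\frac1\ell\Big|\sum_{j\le k}\Lambda_j-k\bar\Lambda\Big|\le CbK\Theta+C_\ell. \tag{12}$$

Put $\bar F=\varepsilon^2r_0^2\bar m/\bar\Lambda$, which is comparable to $F_*$ by (4). Since $\theta_k=\sum_{j\le k}\Lambda_j/r_j$ and $r_j=r_0(1+O(\Theta))$, Eq. (12) gives
$$\sum_{j\le k}\varepsilon^2m_jr_j=\bar F\theta_k+O(\eta),\qquad\eta:=\beta F_*\Theta+C_\ell\varepsilon .$$
Summing (10) by parts and using $de^\perp/d\theta=-e$, we find
$$F_k=\bar Fe^\perp(\theta_k)+z+O(\eta),\qquad z=F_0-\bar Fe_2\parallel e_2. \tag{13}$$
At $k=K$, the scalar product with $e(\beta)$ gives $\beta|z|\le C\eta$. The polar frame turns by at most $\beta$, so $|\hat F_k-\hat F_0|\le C\eta$. By (11), also $|r_k-r_0|/R\le C\eta/F_*+C_\ell\varepsilon$. Thus
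$$\Theta\le C\beta\Theta+C_\ell\varepsilon,$$
and hence $\Theta\le C_\ell\varepsilon$. This proves the first claim. It also shows that
$$\hat F_k=(0,\bar F)+O_\ell(\varepsilon),\qquad\beta r_0=K\bar\Lambda\,(1+O_\ell(\varepsilon)). \tag{14}$$

For two rings with $K\le K'$, put $\Delta=|\bar F-\bar F'|/F_*+|r_0-r_0'|/R$. Compare their first $K$ bodies using Lemmas 4 and 6 together with (12) and (14). This gives
$$|\log(\bar m/\bar m')|+|\log(\bar\Lambda/\bar\Lambda')|\le Cb\Delta+C_\ell\varepsilon .$$
The definition of $\bar F$ then yields $\Delta\le C|r_0-r_0'|/R+Cb\Delta+C_\ell\varepsilon$, and the term $Cb\Delta$ can be absorbed. By (14),
$$|\log(K/K')|\le C|r_0-r_0'|/R+C_\ell\varepsilon .$$
Since $K'\le R$, the second claim follows. ∎

### D. Proof of the Theorem

*Choice of rings.* The ratio $K_*/N$ is a continuous positive function of $\delta$ that does not depend on $N$. We can therefore choose $I$, independently of $N$, so that every integer in $[K_*(\delta_*),(1+b^2)K_*(\delta_*)]$ satisfies (6) throughout $I$.

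Put $L=(40/\kappa)\log(1/\varepsilon)$. In this range of integers choose $K_1<K_2<\cdots$ with gaps $\lceil C_1\log N\rceil$. There are at least $c_\ell N/\log N$ of them. By Lemma 7, if $C_1$ is large, near-equilibria with different $K_j$ are more than $2L$ apart.

Choose any words $s^j\in\mathcal W_{K_j}$, and let $\mathfrak B=\prod_j\mathfrak B_{s^j}$. For a point of $\mathfrak B$, let $\varrho$ be the least distance between different rings. Let $\vartheta(\varrho)\in[0,1]$ be continuous, equal to $0$ for $\varrho\le L$ and to $1$ for $\varrho\ge2L$.

We keep the notation $J_i,F_k,m_k$ for each ring taken alone, and write $J_i^\cup$ for the net forces in the union of the rings. Define
$$\bar J_i=J_i+\vartheta(\varrho)(J_i^\cup-J_i),$$
with $\bar J_i=J_i$ when $\varrho\le L$. Lemma 3, with $S=\mathrm{id}$, $y_*=y_i$ and $\tau=\varepsilon^{10}$, gives
$$|\bar J_i-J_i|\le C\varepsilon^{10}. \tag{15}$$

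*The fixed point map.* In each ring, define the loads
$$G_k=\sum_{i\in\text{body }k}\bar J_i-F_k+F_{k-1}=\varepsilon^2m_kp_k+O_\ell(\varepsilon^2).$$
There are unique vectors $F_k^\circ$ with
$$F_k^\circ=F_{k-1}^\circ-G_k,\qquad F_0^\circ\parallel e^\perp(0),\qquad F_K^\circ\parallel e^\perp(\beta).$$
They are determined by $(F_0^\circ\cdot e_2)\sin\beta=\sum_kG_k\cdot e(\beta)$. By (4), (6) and (9),
$$\sum_kG_k=\beta F_*\big(e_1+O(b^2)\big),\qquad\sum_k|G_k|\le C\beta F_* .$$
Consequently $F_k^\circ=F_*(e_2+O(b^2))$.

Consider the map that acts on link $k$, and on body $k$ if it is a rhombus, by
$$f_k\mapsto f_k+\frac{F_k^\circ-F_k}{F_*},\qquad h_1\mapsto h_1+\frac{F_{k-1}^\circ-F_{k-1}-\bar J_1}{F_*},\qquad h_{2,3}\mapsto h_{2,3}-\frac{\bar J_{2,3}}{F_*}.$$
By (9), the images lie within $O(b^2+e^{-\ell/5})<b$ of the values (7). The end links stay on their lines. The map is therefore continuous from $I\times\mathfrak B$ to $\mathfrak B$.

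Browder's theorem [14] states that the fixed points of a continuous map $I\times\mathfrak B\to\mathfrak B$, with $\mathfrak B$ compact, convex and finite-dimensional, contain a connected set projecting onto $I$.

At a fixed point, $F_k=F_k^\circ$, so the $\bar J_i$ sum to zero over each body. In a rhombus three of them vanish individually. Hence all $\bar J_i$ vanish. By (15), each ring is a near-equilibrium, so $\varrho>2L$ and $J_i^\cup=\bar J_i=0$. By symmetry and (5), the union gives a solution of Eqs. (1), with $\phi_->0$ and $\phi_+$ changing sign. We have obtained a branch over $I$ for every choice of words.

*Counting.* Put $a_0=\frac12\min_IU(0)^2$. The normalized second density $nv^2$ exceeds $\frac78U(0)^2$ at each spike. It is below $\frac18U(0)^2$ at distance more than $\ell/10$ from all spikes.

Suppose two of our solutions, with the same $\delta$, are at distance less than $a_0$. After an orthogonal map, their spikes then correspond bijectively, with displacements at most $\ell/10$. Since $1.2\ell+1<1.6\ell$, their adjacency graphs are isomorphic.

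The components of the graph are the rings, and the rhombi are the pairs of triangles that share an edge. Contracting the rhombi in ring $j$ gives a cycle of $2qK_j$ bodies, labeled alternately by $s^j$ and its reversal. This labeled cycle determines $K_j$, and it determines $s^j$ up to at most $4qK_j$ possibilities. Keeping one branch per isomorphism class leaves at least
$$\prod_j\frac{2^{K_j/2}}{4qK_j}\ge\exp\Big(\frac{c_\ell N^2}{\log N}\Big)$$
branches. This proves part 1 and the lower bound in part 2.

*Upper bound.* For any solution, the maximum principle gives $g_{11}|\phi_-|^2\le\mu_-$ and $g_{22}|\phi_+|^2\le\mu_+$. In the variable $x=\sqrt{\mu_-}\,\mathbf r$, we have $\nabla^2|\phi_\pm|^2\ge4|\phi_\pm|^2$ for $|x|\ge2N$. The normalized densities are therefore at most $Ce^{-2(|x|-2N)}$ there, and are below $a/2$ outside a disc of radius $C_aN$.

Inside this disc, interior estimates bound their gradients by $C_a$. Their values on a grid of $C_aN^2$ points, rounded to multiples of $a/4$, thus determine them to within less than $a$. There are at most $\exp(C_aN^2)$ such tables. ∎

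## IV. Concluding remarks and future challenges

The Theorem quantifies the classification problem of Ref. [1] at the same couplings. Any catalogue that contains, for every solution, an entry at distance less than $a_0/2$ from it must have at least $\exp(cN^2/\log N)$ entries. The DCM finds at most one state per Newton solve, so it needs at least that many solves to be complete. By comparison, pairs of Cartesian or polar linear modes with energies below $\mu_-$ supply only $O(N^4)$ starting points.

The result is asymptotic. The threshold $N_0$ is not explicit, and we make no claim at the value $N=5$ used in Ref. [1]. The interval of $\mu_+$ lies just below $\gamma\mu_-$. The upper bound counts solutions at fixed resolution, and we have not studied stability.

It remains open whether the factor $\log N$ can be removed. It enters only through the spacing that decouples the rings, so removing it would probably require a two-dimensional network of interacting spikes. Miscible mixtures, in which our building block is unavailable, call for a different mechanism.

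## Appendix A: The spike

*Proof of Lemma 1.* Put $W=\delta\check W$ and $U=\sqrt\delta\,\check U$. The equations with $n\equiv1$ become
$$\check W=-(2-\delta\nabla^2)^{-1}\big[\gamma\check U^2+\delta(3\check W^2+\delta\check W^3+\gamma\check U^2\check W)\big],$$
$$-\nabla^2\check U+\check U+\big[\gamma(2\check W+\delta\check W^2)+\nu\check U^2\big]\check U=0 .$$
For $\check U$ in a bounded subset of the algebra $H^2(\mathbb R^2)$, the first equation is solved by contraction. Moreover, $(2-\delta\nabla^2)^{-1}=\frac12+O(\delta)$ as an operator from $H^2$ to $L^2$. After substitution, the second equation is therefore an $O(\delta)$ perturbation, in $C^1(H^2,L^2)$, of
$$-\nabla^2\check U+\check U=(\gamma^2-\nu)\check U^3 .$$

By (2), $\gamma^2>\nu$. This equation has a unique positive radial solution, and the kernel of its linearization is spanned by the two translations [15]. The implicit function theorem in the radial class gives $Q$. The kernel dimension cannot increase under a small perturbation, so the $H^2$ kernel at $Q$ consists of the translations.

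Take $\delta_0<1/3$. Comparison gives first $U=O(e^{-0.99|y|})$ and then $W=O(e^{-1.98|y|})$. Hence $(1-\nabla^2)U=O(e^{-2.9|y|})$. Variation of constants in the radial equation, together with elliptic estimates, gives (b). If $A$ were zero, the resulting homogeneous Volterra equation at infinity would force $U\equiv0$.

The linearization is $\operatorname{diag}(2/\delta-\nabla^2,1-\nabla^2)$ plus a potential of size $O(e^{-|y|})$. Its solutions that are $O(e^{|y|/2})$ therefore decay exponentially, which proves (a). Finally, inserting the scaled profile into $\mathcal L_n$ gives
$$M=(1-\gamma)\int\check U^2+O(\delta)>0 .\qquad∎$$

## Appendix B: The projected problem

Write $\mathcal E(\Phi)=\mathcal A\Phi+\mathcal N(n,\Phi)$. Here $\mathcal N$ is a polynomial vanishing to second order at $\Phi=0$, and $\mathcal A$ is diagonal with entries
$$\mathcal A_1=-n^{-2}\nabla\cdot n\nabla+\frac2\delta,\qquad\mathcal A_2=-n^{-1}\nabla\cdot n\nabla+1+\frac{(1-\gamma)(1-n)}\delta .$$
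The operator $H=-\delta\nabla^2+\varepsilon^2|y|^2+n-1$ is nonnegative because $H\zeta=0$. The identities
$$\delta\zeta^3\mathcal A_1h=(H+2n)(\zeta h),\qquad\delta\zeta\mathcal A_2h=\big(H+\delta+(1-\gamma)(1-n)\big)(\zeta h)$$
show that $\mathcal A$ has no bounded kernel. Exhaustion by discs then gives a positivity-preserving inverse $\mathcal A^{-1}$ on $L^\infty$.

A *weight* is a function $\omega=e^{-g}$, with $g$ $\kappa$-Lipschitz and constant for $|y|\ge4R$. Put $\|f\|_\omega=\sup|f|/\omega$. After mollifying $g$ at unit scale, (3) gives $\mathcal A_j\omega\ge\omega/2$ for small $\kappa$. Hence
$$\|\mathcal A^{-1}f\|_\omega\le3\|f\|_\omega. \tag{B1}$$

Let $\mathcal M_X=\mathcal A+\partial_\Phi\mathcal N(n,Q_X)$. We claim that bounded solutions of $\mathcal M_Xh=f+\sum_i\lambda_i\cdot Z_i$ satisfy
$$\|h\|_\omega+\sup_i\frac{|\lambda_i|}{\omega(y_i)}\le C\Big(\|f\|_\omega+\sup_i\frac{|\int h\cdot Z_i|}{\omega(y_i)}\Big). \tag{B2}$$

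Testing with $Z_i$ bounds $|\lambda_i|$ by $C\sup_{|y-y_i|\le1}(|h|+|f|)$. If (B2) failed, there would thus be a sequence with $\ell\to\infty$, $\varepsilon\to0$, $\|h\|_\omega=1$ and the bracket in (B2) tending to zero. Outside discs of a large fixed radius around the spikes, $|\partial_\Phi\mathcal N|\le1/12$. By (B1), $|h|/\omega$ cannot tend to zero uniformly on these discs.

Translate a suitable $y_i$ to the origin and divide by $\omega(y_i)$. A subsequence converges to a nonzero $h_\infty=O(e^{\kappa|y|})$, orthogonal to $Z$, which solves the linearized spike equation with right side $\lambda\cdot Z$. Testing with $\nabla Q$ gives $\lambda=0$. Lemma 1(a) then gives $h_\infty=0$, a contradiction. This proves (B2).

The potential $\partial_\Phi\mathcal N(n,Q_X)$ has compact support. By interior estimates and the maximum principle, $\mathcal A^{-1}\partial_\Phi\mathcal N$ is compact on bounded continuous functions. The Fredholm alternative and (B2) therefore give unique solvability under the constraints $\int h\cdot Z_i=0$.

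*Proof of Lemma 2.* The error $\mathcal E(Q_X)$ consists of three kinds of terms:

- profiles or their derivatives, multiplied by a factor $O(|1-n|+|\nabla n|)=O(\ell^{1/2}e^{-\ell})$;
- products of profiles of at least two different spikes;
- cutoff errors of size $O(e^{-D/3})$.

Since the spikes are $(\ell-1)$-separated,
$$\sum_{i\ne j}e^{-0.99(|y-y_i|+|y-y_j|)}\le Ce^{-0.95\ell}e^{-2\kappa d}. \tag{B3}$$
Thus $\|\mathcal E(Q_X)\|_\omega\le Ce^{-0.9\ell}$ for $\omega=e^{-\kappa d}$. The remaining nonlinearity is at least quadratic in $\psi$, so (B2) and the contraction principle give existence, uniqueness and the bounds. Interior estimates control the gradient. Continuity follows from uniqueness and local compactness. ∎

*Proof of Lemma 3.* Because $\omega(y_i)\le\omega(y)e^{\kappa|y-y_i|}$, a paired spike satisfies
$$|Q_i-\tilde Q_i|(y)\le C\omega(y)e^{-0.99|y-y_i|}, \tag{B4}$$
together with its derivatives. An unpaired profile obeys the same bound on its own. By (3), for $|y|\le8R$,
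$$|n-\tilde n|+|\nabla(n-\tilde n)|\le Ce^{-0.9\ell}\omega.$$
Subtracting the three kinds of error terms and using (B3), we see that the two errors differ by at most $Ce^{-0.9\ell}\omega$.

Put $h=\chi(|y|/8R)(\psi-\tilde\psi)$, and set $\tilde\lambda_i=0$ for unpaired spikes of $X$. Subtracting the projected equations gives
$$\mathcal M_Xh=\sum_i(\lambda_i-\tilde\lambda_i)\cdot Z_i+f,\qquad|f|\le Ce^{-0.9\ell}(\omega+|h|).$$
Besides the difference of errors, $f$ contains the terms $\tilde\lambda_i\cdot(Z_i-\tilde Z_i)$, changes of coefficients acting on $\tilde\psi$, and differences of nonlinear terms. Each has a factor $O(e^{-0.9\ell})$ from Lemma 2 and a factor $O(\omega+|h|)$. The cutoff commutators and the multipliers of unpaired spikes of $\tilde X$ are $O(e^{-0.9\ell})$, and are supported where $\omega\ge1/2$.

For paired spikes, $\int h\cdot Z_i=\int\tilde\psi\cdot(\tilde Z_i-Z_i)=O(e^{-0.9\ell}\omega(y_i))$. For unpaired spikes the same bound holds because $\omega(y_i)=1$. Estimate (B2) and interior estimates finish the proof. ∎

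## Appendix C: Force expansions

*Proof of Lemma 5.* Both $T$ and $\mathcal L_n$ vanish quadratically at $(\Phi,\nabla\Phi)=0$. Contributions from $\{d=D\}$, which includes the circular boundaries of $\Sigma_k$, are therefore smaller than every power of $\varepsilon$. Elsewhere on $\Sigma_k$, the ring being nearly tangential gives
$$|y-p_k|\le2d+6\ell. \tag{C1}$$

Integrating (8) over $\Sigma_k$ and using (3) gives (10). Since $T$ is symmetric and $n$ is radial,
$$\operatorname{div}(Ty^\perp)=-E\cdot(y^\perp\cdot\nabla)\Phi .$$
The flux of $Ty^\perp$ through $\Gamma_k$ is $r_kF_k\cdot e^\perp(\theta_k)+O_\ell(1)$. Each of the $O_\ell(1/\varepsilon)$ spikes contributes $O(R|J_i|)$ to the divergence. This proves (11).

For (9), let $v^0=A\sum_i\sigma_i\mathsf K_0(|y-y_i|)$ and
$$T^0=\nabla v^0\otimes\nabla v^0-\tfrac12\big(|\nabla v^0|^2+(v^0)^2\big)\mathrm{Id}.$$
This tensor is divergence-free away from the spikes. Its flux out of a small circle around $y_i$ is $-2\pi A\sigma_i$ times the gradient at $y_i$ of the other terms of $v^0$. That equals $-\sum_{j\ne i}\sigma_i\sigma_j\mathfrak f(y_j-y_i)$.

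To compute the flux through $\Gamma_k$, discard spikes farther than $R/8$ from $p_k$ and extend $\Gamma_k$ to a line. Both changes are negligible. The flux is then the sum of the same pair terms, over pairs separated by the line. In both cases, nonadjacent pairs contribute $O(e^{-1.5\ell})$.

On $\Gamma_k$ and on the circles $|y-y_i|=\ell/2$ we have $d\ge0.45\ell$. Wherever $d\ge0.44\ell$, Lemmas 1 and 2 give, together with first derivatives,
$$v^0=O(e^{-0.43\ell}e^{-\kappa d}),\qquad\Phi_X-(0,v^0)=O(e^{-0.8\ell}e^{-\kappa d}). \tag{C2}$$
Hence $|T-T^0|\le Ce^{-1.23\ell}e^{-2\kappa d}$ there. Also, $J_i$ equals the flux of $T$ through its circle up to $O_\ell(\varepsilon)$. As $F_*\ge c\ell^{-1/2}e^{-\ell}$, the first two expansions in (9) follow.

For the third, Lemma 2 and (B3) give
$$\mathcal L_n(n,\Phi_X,\nabla\Phi_X)-\sum_i\mathcal L_n(1,Q_i,\nabla Q_i)=O(e^{-0.8\ell}e^{-2\kappa d}). \tag{C3}$$
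The parts of the single-spike integrals that cross $\partial\Sigma_k$ are $O(e^{-0.8\ell})$.

It remains to compare two rings. If $\tau>e^{-2\kappa\ell}$, the claim follows from (9). Otherwise all spikes within $6\ell$ of $p_k$ are paired, with displacements less than $1$. We can then use the same ray and the same circles for both rings, at a cost $O_\ell(\varepsilon)$.

By Lemma 3 and the argument for (B4), the differences of the quantities in (C2) obey (C2) with $\omega$ in place of $e^{-\kappa d}$. Thus $T-T^0$ changes by $O(e^{-1.23\ell}\omega e^{-\kappa d})$. Likewise, the left side of (C3) changes by $O(e^{-0.8\ell}\omega e^{-\kappa d})$. By (C1),
$$\omega e^{-\kappa d}\le\tau e^{1.5\kappa\ell}e^{-\kappa d/2},$$
and integration costs only a power of $\ell$.

The nonadjacent pair terms change by $O(\tau e^{-1.4\ell})$. The other side $\Gamma_{k-1}$ of the sector moves by at most $C\tau e^{\kappa\ell}+C_\ell\varepsilon(1+|y-p_k|)$. Its motion, together with the change in the single-spike tails crossing $\partial\Sigma_k$, changes the mass by $O(\tau e^{-0.7\ell})+O_\ell(\varepsilon)$. After the forces are divided by $F_*$, the total change in each remainder is at most $e^{-\ell/6}\tau+C_\ell\varepsilon$. ∎
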